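\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\es}[2]{[#1\backslash #2]}
\newcommand{\LL}{\mathtt{L}}
\newcommand{\CC}{\mathtt{C}}
\newcommand{\id}{\mathtt{I}}
\newcommand{\db}{\mathsf{db}}
\newcommand{\sv}{\mathsf{sv}}
\newcommand{\ls}{\mathsf{ls}}
\newcommand{\lsv}{\mathsf{lsv}}
\newcommand{\ren}{\mathsf{ren}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\lv}{\mathsf{lv}}
\newcommand{\srt}{\mathsf{sort}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\unf}[1]{#1^{\downarrow}}
\newcommand{\SU}[1]{\ensuremath{\mathrm{SUCBV}_{#1}}}
\newcommand{\rn}[1]{\textup{\textsc{#1}}}

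\title{A Quantitative Interpretation of Strong Useful Call-by-Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Useful call-by-value} copies a shared value only when the copy helps to create a $\beta$-redex. Barenbaum, Kesner and Milicich gave an intersection type system that counts its steps exactly, as long as evaluation stays outside abstractions, and left the strong case open.

We settle the strong case, for both notions of strong call-by-value in the literature: normalisation in the Value Substitution Calculus, and Gr\'egoire--Leroy normalisation. For each we define a useful strategy that computes the normal form, in shared form, whenever it exists. Adding an \emph{idempotent} flag to non-idempotent types gives the exact number of $\beta$-steps, the exact number of substitution steps, and the size of the normalised part of the shared result. The weak case is a third instance of the same theorem.

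The types also show that the number $m$ of $\beta$-steps is \emph{minimal} among all reductions that never duplicate an abstraction after performing a $\beta$-step inside it. A tight derivation of a term $t$ has at most $(m+1)|t|$ rules. Finally, a variant without renaming chains normalises a pure term in at most $3m$ steps, again counted exactly by types.
\end{abstract}

\section{Introduction}

Proof assistants compare terms by normalising them, and so they need \emph{strong} evaluation, which enters abstractions. A normal form can be exponentially larger than the number of $\beta$-steps that produce it. \emph{Useful evaluation}~\cite{AD14} avoids this explosion by keeping terms shared, and by performing only the substitutions that lead to new $\beta$-redexes.

\paragraph{Qualitative and Quantitative Interpretations.}
Non-idempotent intersection types characterise termination and bound the length of evaluation~\cite{dC18,Ehr12}. The bounds become exact on \emph{tight} derivations~\cite{AGK18}. Barenbaum, Kesner and Milicich~\cite{BKM26} brought these methods to useful call-by-value (CBV). Their main theorem says that a term has a tight derivation with counters $(m,e)$ in a system $\U$ exactly when the useful strategy UCBV evaluates it in $m$ $\beta$-steps and $e$ substitution steps. They deduce that UCBV and the weak Value Substitution Calculus (VSC) terminate on the same terms. UCBV does not enter abstractions. Among the open directions listed in~\cite{BKM26} are a strong useful calculus with a type system based on $\U$, and a treatment of the optimisations of~\cite{AG19}.

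\paragraph{Motivation and Goal of this Paper.}
There are two inequivalent notions of strong CBV~\cite{AGL23}. One is normalisation in the VSC~\cite{AP12}. The other is the normalisation function of Gr\'egoire and Leroy~\cite{GL02}, which iterates the fireball calculus under abstractions. Each has an efficient abstract machine, due respectively to Accattoli, Condoluci and Sacerdoti Coen~\cite{ACS21} and to Biernacka, Charatonik and Drab~\cite{BCD21}. Both machines normalise a shared abstraction only once, however often it occurs in the result. This is called \emph{implosive sharing} in~\cite{ACS21}, and we take the idea from these works.

The closest result on types is due to Accattoli, Guerrieri and Leberle~\cite{AGL21,AGL23}. They characterise VSC-normalisation, and measure the $\beta$-steps of their \emph{external strategy} together with the size of the normal form. That strategy substitutes every abstraction, and both quantities can be exponentially larger than their shared counterparts (Example~\ref{ex:implosion}). They also point out that their types do not capture the Gr\'egoire--Leroy notion. Our goal is a type system that measures the \emph{shared} computation exactly, substitutions included, for both notions.

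The obstacle is that an abstraction now has two kinds of use. Its body is evaluated once \emph{for each} application, but only once \emph{for all} of its occurrences in the result. We therefore type it with a multiset of arrows and a Boolean flag, and combine flags by disjunction. The strategy enters an abstraction only when it is known to occur in the result and no further copy of it can be requested.

\paragraph{Contributions and Structure of the Paper.}
Section~\ref{sec:prelim} recalls the two notions of strong CBV. Sections~\ref{sec:calculus} and~\ref{sec:types} define a strategy \SU{g,d} and a type system $\U_g$, where $g,d\in\{0,1\}$. The bit $d$ says whether the result is normalised under abstractions. The bit $g$ says whether stuck applications are normalised even if they are unused.

\paragraph{The quantitative results.}
Tight derivations give the exact numbers of $\beta$-steps and of substitution steps of every evaluation, and the shared size of its result (Theorem~\ref{thm:main}). Section~\ref{sec:cost} uses them to bound the overhead of the strategy (Theorem~\ref{thm:bounds}), to prove its optimality (Theorem~\ref{thm:optimal}), and to analyse a variant with linearly many substitution steps (Theorem~\ref{thm:fast}). A minimality theorem in the same spirit is known for strong call-by-need~\cite{BLM23}.

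\paragraph{The qualitative results.}
Three instances are of interest:
\begin{center}
\begin{tabular}{ll}
\SU{0,0} & is UCBV;\\
\SU{1,1} & terminates exactly on the VSC-normalisable terms (Theorem~\ref{thm:vsc});\\
\SU{0,1} & computes Gr\'egoire--Leroy normalisation (Theorem~\ref{thm:gl}).
\end{tabular}
\end{center}
To the best of our knowledge, the last line gives the first characterisation of Gr\'egoire--Leroy termination by intersection types. Our proofs do not rely on the results of~\cite{BKM26}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Value Substitution Calculus}

\textbf{Terms}, \textbf{values} and \textbf{substitution contexts} are given by
\[
t,u,r ::= x\mid \lambda x.t\mid t\,u\mid t\es xu
\qquad v::=x\mid\lambda x.t
\qquad \LL::=\Diamond\mid \LL\es xt .
\]
The \textbf{explicit substitution} (ES) in $t\es xu$ binds $x$ in $t$, and $u$ is its \textbf{content}. Bound variables are always chosen fresh. A term is \textbf{pure} if it has no ES. We write $|t|$ for the number of nodes of $t$, $t\LL$ for $t$ plugged in $\LL$, $\id$ for $\lambda w.w$, and $\Omega$ for $(\lambda x.xx)(\lambda x.xx)$. In a subterm $v\LL\,u$, the displayed occurrence of $v$ is \textbf{applied}, and is the \textbf{head} of the application.

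We use three rules, closed under \emph{arbitrary} contexts:
\[
(\lambda x.t)\LL\,u\to_{\db}t\es xu\LL
\qquad
t\es x{v\LL}\to_{\sv}t\{x:=v\}\LL
\qquad
\CC\langle x\rangle\es x{v\LL}\to_{\ls}\CC\langle v\rangle\es xv\LL .
\]
Here $\CC$ is any context that captures neither $x$ nor a free variable of $v$. The \textbf{VSC} consists of $\db$ and $\sv$, and is confluent~\cite{AP12}. The two sides of an $\ls$-step have a common $\sv$-reduct, so they are VSC-convertible. The \textbf{descendants} of an occurrence of an abstraction along a step are its copies in the reduct. The abstraction consumed by a $\db$-step has none.

The \textbf{unfolding} $\unf t$ is the pure term obtained by carrying out all ESs, with $\unf{(t\es xu)}:=\unf t\{x:=\unf u\}$. Terms related by any of the three rules have $\beta$-convertible unfoldings.

\subsection{Gr\'egoire--Leroy Normalisation}

Among pure terms, \textbf{fireballs} and \textbf{inert terms} are given by $f::=\lambda x.t\mid i$ and $i::=x\mid i\,f$. Fireball reduction is the rule $(\lambda x.t)f\to t\{x:=f\}$, closed under applications only. It has the diamond property, and its normal forms are the fireballs~\cite{AG16}. We write $t\Downarrow f$ if $t$ reduces to $f$. \textbf{Gr\'egoire--Leroy normalisation}~\cite{GL02,BCD21} is the least partial function $\nf$ on pure terms such that
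\[
\nf(t)=\lambda x.\nf(u)\ \text{ if }t\Downarrow\lambda x.u,
\qquad
\nf(t)=x\,\nf(f_1)\cdots\nf(f_n)\ \text{ if }t\Downarrow x f_1\cdots f_n .
\]
When it is defined, $\nf(t)$ is the $\beta$-normal form of $t$. The term $(\lambda x.\id)(y\,(\lambda z.\Omega))$ of~\cite{AGL23} separates the two notions: $\nf$ sends it to $\id$, but it has no VSC-normal form.

\section{The SUCBV Calculus}\label{sec:calculus}

Fix $g,d\in\{0,1\}$. The letters $b,c$ range over $\{0,1\}$, and $\chi(P)$ is $1$ if $P$ holds and $0$ otherwise.

\paragraph{Sorts.}
A \textbf{frame} $\Sigma$ is a finite map from variables to the two \textbf{sorts} $\sigma\in\{\sa,\st\}$, for abstraction and structure. The partial function $\srt_\Sigma$ is defined by
\begin{gather*}
\srt_\Sigma(x)=\Sigma(x),\qquad \srt_\Sigma(\lambda x.t)=\sa,\qquad
\srt_\Sigma(t\,u)=\st\ \text{ if }\srt_\Sigma(t)=\st,\\
\srt_\Sigma(t\es xu)=
\begin{cases}
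\srt_{\Sigma,x:\sigma}(t)&\text{if }\srt_\Sigma(u)=\sigma,\\
\srt_\Sigma(t)&\text{if $\srt_\Sigma(u)$ is undefined.}
\end{cases}
\end{gather*}
The terms of sort $\sa$ and $\st$ are the hereditary abstractions and the structures of~\cite{BKM26}. A term of sort $\sa$ has the form $v\LL$. Throughout, $\Sigma_0$ is a frame that covers the free variables of the term being evaluated and assigns only the sort $\st$.

\paragraph{Live Variables and Normal Forms.}
A term is evaluated under a \emph{demand} $b$, which is $1$ if its strong normal form is wanted. It passes demand $1$ on to its \textbf{live variables}:
\begin{gather*}
\lv_0(v)=\emptyset,\qquad \lv_1(x)=\{x\},\qquad \lv_1(\lambda x.t)=\lv_1(t)\setminus\{x\},\\
\lv_b(t\,u)=\lv_b(t)\cup\lv_{b\vee g}(u),\\
\lv_b(t\es xu)=(\lv_b(t)\setminus\{x\})\cup\lv_c(u),\quad\text{where }c=\chi(x\in\lv_b(t)).
\end{gather*}
The sets $\NF^b_\Sigma$, of terms whose free variables are covered by $\Sigma$, are defined inductively:
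\begin{mathpar}
\inferrule{ }{x\in\NF^b_\Sigma}\and
\inferrule{ }{\lambda x.t\in\NF^0_\Sigma}\and
\inferrule{t\in\NF^1_{\Sigma,x:\st}}{\lambda x.t\in\NF^1_\Sigma}\and
\inferrule{\srt_\Sigma(t)=\st\\ t\in\NF^b_\Sigma\\ u\in\NF^{b\vee g}_\Sigma}{t\,u\in\NF^b_\Sigma}\and
\inferrule{\srt_\Sigma(u)=\sigma\\ t\in\NF^b_{\Sigma,x:\sigma}\\ c=\chi(x\in\lv_b(t))\\ u\in\NF^c_\Sigma}{t\es xu\in\NF^b_\Sigma}
\end{mathpar}
By induction, every term in $\NF^b_\Sigma$ has a sort.

\paragraph{Reduction Rules.}
Some occurrences of subterms are \textbf{active}. Each of them receives a frame and a \textbf{mode} $\mu\in\{0,1,?\}$, where $?$ means that the demand is not yet known. We set ${?}\vee0={?}$ and ${?}\vee1=1$. The root receives $(\Sigma_0;d)$. If an occurrence receives $(\Sigma;\mu)$, its children are treated as follows.
\begin{itemize}
\item In $\lambda x.t$, the body receives $(\Sigma,x{:}\st;1)$ if $\mu=1$, and is inactive otherwise.
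\item In $t\,u$, if $\srt_\Sigma(t)=\st$, then $t$ receives $(\Sigma;\mu)$ and $u$ receives $(\Sigma;\mu\vee g)$. Otherwise $t$ receives $(\Sigma;?)$ and $u$ is inactive.
\item In $t\es xu$, the term $t$ receives $(\Sigma,x{:}\sigma;\mu)$ if $\sigma=\srt_\Sigma(u)$ is defined, and is inactive otherwise. The content $u$ receives $(\Sigma;\chi(x\in\lv_\mu(t)))$ if $\sigma$ is defined, $\mu\neq{?}$ and $t\in\NF^\mu_{\Sigma,x:\sigma}$. Otherwise it receives $(\Sigma;?)$.
\end{itemize}
The strategy \SU{g,d} has two kinds of steps, each with a \textbf{focus}.
\begin{itemize}
\item A $\db$-step contracts an active $\db$-redex, which is its focus.
\item The focus of an $\lsv$-step is an active applied occurrence of a variable that has sort $\sa$ in its frame. Its binder is necessarily an ES $\es x{v\LL}$, and the step is the $\ls$-step that replaces this occurrence by $v$.
\end{itemize}
An \textbf{evaluation} is a maximal sequence of such steps.

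Outside abstractions, being active does not depend on modes, and the clauses above are the congruence rules of UCBV~\cite[Section~4]{BKM26}. So every \SU{g,d} extends UCBV, with free variables regarded as structures. If $g=d=0$, then $\lv_0$ is always empty and mode $1$ never arises, so \SU{0,0} is exactly UCBV.

\begin{exa}\label{ex:working}
Let $d=1$ and $F=\lambda x.\id\,x$. Then
\begin{align*}
(\lambda y.z\,y\,(\lambda a.y\,a))\,F
&\to_{\db}(z\,y\,(\lambda a.y\,a))\es yF
\to_{\lsv}(z\,y\,(\lambda a.F\,a))\es yF\\
&\to_{\db}^2(z\,y\,(\lambda a.w\es wx\es xa))\es yF\\
&\to_{\db}(z\,y\,(\lambda a.w\es wx\es xa))\es y{\lambda x.w\es wx}.
\end{align*}
The shared $F$ is entered last, when the scope of $y$ is normal and $y$ is still live.
\end{exa}

\begin{prop}[Characterisation of Normal Forms]\label{prop:nf}
A term is \SU{g,d}-irreducible if and only if it belongs to $\NF^d_{\Sigma_0}$. In such a term no mode is $?$, and both children of every active application or ES node are active.
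\end{prop}
\begin{proof}
Take a term in $\NF^d_{\Sigma_0}$. Going down from the root, every active occurrence receives some $(\Sigma;b)$ and belongs to $\NF^b_\Sigma$. This gives the second sentence. The left side of every active application has sort $\st$, which rules out both kinds of steps.

Conversely, take an irreducible term. We first show, by induction on size, that every active subterm has a sort in its frame. This is clear for values. In $t\es xu$, the content is active and so has a sort; hence $t$ is active and has a sort. In $t\,u$, the term $t$ is active and has a sort. Suppose that it is $\sa$, so that $t=v\LL$. By the argument for ESs, $v$ is active and has sort $\sa$ in its frame. This gives a $\db$-step or an $\lsv$-step, a contradiction. So $t$ and $t\,u$ have sort $\st$.

A second induction shows that a subterm that receives $(\Sigma;b)$ belongs to $\NF^b_\Sigma$. For values and applications this follows at once from the clauses. In $t\es xu$, the induction hypothesis gives $t\in\NF^b_{\Sigma,x:\sigma}$. Hence $u$ has mode $c=\chi(x\in\lv_b(t))$, and so $u\in\NF^c_\Sigma$.
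\end{proof}

The \textbf{shared size} $\|u\|$ of an irreducible term $u$ is the number of its active applications plus the number of its abstractions of mode $1$.

\section{The Type System $\U_g$}\label{sec:types}

\textbf{Types} and \textbf{arrows} are given by
\[
T,S::=\st^b\mid[\alpha_i]_{i\in I}^b\qquad\qquad \alpha::=T\to S,
\]
where $[\alpha_i]_{i\in I}$ is a finite multiset and $b$ is the \textbf{flag}. The type $\st^b$ has sort $\st$, and multisets have sort $\sa$. We write $\sa^b$ for $[\,]^b$, so the \textbf{constant types} are the four types $\sigma^b$. Types of the same sort can be added:
\[
\st^b+\st^c:=\st^{b\vee c},\qquad M^b+N^c:=(M\uplus N)^{b\vee c}.
\]
The neutral type of sort $\sigma$ is $\sigma^0$, and empty sums are neutral.

A \textbf{typing environment} $\Gamma$ is a finite map from variables to types, and its frame is obtained by taking sorts. Environments with the same frame are added pointwise. We write $\Sigma^X$ for the environment $x\mapsto\Sigma(x)^{\chi(x\in X)}$. Thus $\Sigma^\emptyset$ is neutral, and $\Sigma^X+\Sigma^Y=\Sigma^{X\cup Y}$. In a judgement $\Gamma\vdash t:T$, the domain of $\Gamma$ contains $\fv(t)$. In each of the following rules, the environments being added have the same frame.
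\begin{mathpar}
\inferrule*[right=var]{ }{\Sigma^\emptyset;x:T\vdash x:T}\and
\inferrule*[right=es]{\Gamma;x:T\vdash t:S\\ \Delta\vdash u:T}{\Gamma+\Delta\vdash t\es xu:S}\and
\inferrule*[right=abs]{(\Gamma_i;x:T_i\vdash t:S_i)_{i\in I}\\ (\Delta_j;x:\st^{c_j}\vdash t:\sigma_j^1)_{j\in J}}
{\textstyle\sum_{i}\Gamma_i+\sum_{j}\Delta_j\vdash\lambda x.t:[T_i\to S_i]_{i\in I}^{\chi(J\neq\emptyset)}}\and
\inferrule*[right=appC]{\Gamma\vdash t:[T\to S]^0\\ \Delta\vdash u:T}{\Gamma+\Delta\vdash t\,u:S}\and
\inferrule*[right=appP]{\Gamma\vdash t:\st^b\\ \Delta\vdash u:\sigma^{b\vee g}}{\Gamma+\Delta\vdash t\,u:\st^b}
\end{mathpar}
The premises of \rn{abs} indexed by $I$ are its \textbf{arrow premises}, and those indexed by $J$ are its \textbf{persistent premises}.

The constant $\st$ and the two application rules come from $\U$, which follows~\cite{KV20}. A persistent premise resembles the rule for normal abstractions in~\cite{AGK18}. The new ingredient is the flag. We also replace the optional types and controlled weakening of $\U$ by the neutral types, which lets us handle erasing steps directly.

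A derivation $\Phi$ has three \textbf{counters}:
\begin{itemize}
\item $m(\Phi)$ is the number of its \rn{appC} rules;
\item $e(\Phi)$ is the total number of top-level arrows in the types of its \rn{var} axioms;
\item $p(\Phi)$ is the number of its \rn{appP} rules and persistent premises.
\end{itemize}
A derivation is \textbf{final} if it concludes $\Gamma\vdash t:\sigma^d$, where $\Gamma$ has frame $\Sigma_0$. It is \textbf{tight} if moreover each \rn{abs} rule has at most one persistent premise. It is \textbf{arrow-free} if all its types are constant. An occurrence is \textbf{typed $k$ times} if it is the subject of exactly $k$ judgements. The \textbf{weight} of an abstraction is the number of times its body is typed. So an occurrence outside abstractions is typed once, and any other occurrence is typed as many times as the weight of the nearest abstraction around it.

In Example~\ref{ex:working}, the term $F$ gets the type $[\st^1\to\st^1]^1$, from one arrow premise and one persistent premise. The whole term has a tight derivation with counters $(m,e,p)=(4,1,4)$.

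\begin{lem}[Relevance]\label{lem:relevance}
In a derivation of $\Gamma\vdash t:T$, the type $\Gamma(x)$ is the sum of the types of the axioms for the free occurrences of $x$.
\end{lem}
\begin{proof}
Apart from its bound variable, each rule adds the environments of its premises.
\end{proof}

We use three consequences without further mention. A variable that is not free in the subject has a neutral type, and may be added or removed. A subderivation may be replaced by another with the same type and frame, provided that their environments agree on the variables bound on the way to the conclusion. Finally, if $\LL$ binds no free variable of $t$, then the derivations of $t\es x{v\LL}$ and of $t\es xv\LL$ correspond by permuting \rn{es} rules, with the same environment, type and counters. So we may assume $\LL=\Diamond$ when typing a substitution step.

\begin{lem}[Types and Sorts]\label{lem:sorts}
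Let $\Gamma\vdash t:T$, and let $\Sigma$ be included in the frame of $\Gamma$. If $\srt_\Sigma(t)$ is defined, it is the sort of $T$.
\end{lem}
\begin{proof}
By induction on $t$, values being immediate. If an application has a sort, its left premise has sort $\st$, so the rule is \rn{appP}. For $t\es xu$, if $\srt_\Sigma(u)=\sigma$, then the type of $x$ has sort $\sigma$, and we apply the induction hypothesis to $t$ with $\Sigma,x{:}\sigma$. Otherwise we apply it with $\Sigma$.
\end{proof}

The type of an applied value passes unchanged through \rn{es} rules to the left premise of an application. Therefore:
\begin{equation}\label{eq:applied}
\text{if an applied value has a type of sort $\sa$, then this type has the form $[\alpha]^0$.}
\end{equation}

\begin{lem}[Merging/Splitting]\label{lem:split}
Let $\Sigma$ cover the free variables of a value $v$.
\begin{enumerate}
\item Any $k\ge0$ derivations $\Delta_i\vdash v:T_i$ with frame $\Sigma$ merge into a derivation of $\sum_i\Delta_i\vdash v:\sum_iT_i$, whose counters are the sums of theirs.
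\item Every derivation of $\Delta\vdash v:[\alpha_1]^0+\dots+[\alpha_k]^0+T$ is the merge of derivations with types $[\alpha_1]^0,\dots,[\alpha_k]^0,T$.
\end{enumerate}
\end{lem}
\begin{proof}
All types of $v$ have sort $\srt_\Sigma(v)$, so the sum is defined. For a variable, merge or split axioms. For an abstraction, merge by collecting all premises under one \rn{abs} rule. Split by detaching one arrow premise for each $\alpha_i$, leaving all other premises to $T$.
\end{proof}

Splitting would fail for a sum of two types with flag $1$, since a persistent premise might have to be duplicated. By~\eqref{eq:applied}, useful substitution never asks for such a splitting.

\begin{lem}[Typing Normal Forms]\label{lem:typenf}
Let $t\in\NF^b_\Sigma$ have sort $\sigma$.
\begin{enumerate}
\item There is a derivation of $\Sigma^{\lv_b(t)}\vdash t:\sigma^b$ with at most one persistent premise in each \rn{abs} rule.
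\item Every derivation of $\Gamma\vdash t:\tau^b$, with $\tau$ a sort and $\Gamma$ of frame $\Sigma$, is arrow-free and has $\Gamma=\Sigma^{\lv_b(t)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Both parts are by induction on $t\in\NF^b_\Sigma$. For (1), the five rules for normal forms become, in order, \rn{var}, \rn{abs} with no premise, \rn{abs} with one persistent premise, \rn{appP} and \rn{es}.

For (2), variables are immediate. An abstraction of constant type has no arrow premise. If $b=0$ it has no premise at all, so $\Gamma=\Sigma^\emptyset$. If $b=1$ it has at least one persistent premise. By induction these all have the same arrow-free environment, and adding this environment to itself does not change it. An application is typed by \rn{appP}, by Lemma~\ref{lem:sorts}, and the induction hypothesis applies to both premises. For $r\es xu$, the type of $x$ has the sort of $u$, by Lemma~\ref{lem:sorts}. The induction hypothesis on $r$ shows that this type is constant, with flag $\chi(x\in\lv_b(r))$. So the induction hypothesis applies to $u$ as well.
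\end{proof}

\section{Characterisation of SUCBV-Termination}\label{sec:main}

\paragraph{Soundness.}
The key fact is that the modes, which are computed from the term alone, predict the types in every final derivation.

\begin{lem}[Types of Active Occurrences]\label{lem:active}
Let $\Phi$ be final, and let an occurrence receive $(\Sigma;\mu)$. It is typed at least once, and exactly once if $\Phi$ is tight. Each of its judgements has frame $\Sigma$, and has a type of the form $\sigma^\mu$ if $\mu\neq{?}$.
\end{lem}
\begin{proof}
The claim holds at the root. We pass from an occurrence to its active children.

An abstraction of mode $1$ has type $\sa^1$. Each rule that types it has no arrow premise and at least one persistent premise, exactly one if $\Phi$ is tight. These premises have the required frame and type.

The children of an application or ES node are typed as many times as their parent. Consider $t\,u$. If $\srt_\Sigma(t)=\st$, the rule is \rn{appP} by Lemma~\ref{lem:sorts}. The children have types $\st^b$ and $\sigma^{b\vee g}$, where $b=\mu$ unless $\mu={?}$. This agrees with their modes. Otherwise the only active child has mode $?$.

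Consider $t\es xu$. If $\srt_\Sigma(u)=\sigma$, the type $T$ of $u$ and of $x$ has sort $\sigma$, which settles the claim for $t$. If moreover $\mu\neq{?}$ and $t\in\NF^\mu_{\Sigma,x:\sigma}$, then Lemma~\ref{lem:typenf}(2) gives $T=\sigma^{\chi(x\in\lv_\mu(t))}$, as required for $u$.
\end{proof}

\begin{prop}[Exact Subject Reduction]\label{prop:sr}
Let $\Phi$ be a final derivation of $t$ with counters $(m,e,p)$. Let $t\to t'$ be a step of \SU{g,d} whose focus is typed $k$ times. Then $t'$ has a derivation $\Phi'$ with the same environment and type. Its counters are $(m-k,e,p)$ for a $\db$-step and $(m,e-k,p)$ for an $\lsv$-step. If $\Phi$ is tight, so is $\Phi'$.
\end{prop}
\begin{proof}
Consider a subderivation for a redex $(\lambda x.r)\LL\,u$. By~\eqref{eq:applied}, it ends with \rn{appC}. Above this come the \rn{es} rules for $\LL$, and then an \rn{abs} rule of type $[T\to S]^0$, which has a single premise $\Gamma;x:T\vdash r:S$. Join this premise and the derivation of $u:T$ by \rn{es}, and then apply the \rn{es} rules for $\LL$. The result types $r\es xu\LL$ with the same environment and type, and has one \rn{appC} rule less. Do this in each of the $k$ subderivations.

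For an $\lsv$-step, consider a subderivation for $\CC\langle x\rangle\es xv$. By Lemma~\ref{lem:active} and~\eqref{eq:applied}, its axioms for the focus have types $[\alpha_1]^0,\dots,[\alpha_l]^0$. So $v$ has type $[\alpha_1]^0+\dots+[\alpha_l]^0+T$, where $T$ comes from the other occurrences of $x$. Split the derivation of $v$ by Lemma~\ref{lem:split}. Put the first $l$ parts in place of those axioms, and keep the last part for the ES. The environment and type are unchanged. Over all such subderivations, $k$ axioms with one arrow each have disappeared.

In neither case does an \rn{abs} rule gain a persistent premise.
\end{proof}

\paragraph{Completeness.}
Subject expansion holds for all three rules in all contexts. We need this generality in Sections~\ref{sec:equiv} and~\ref{sec:cost}.

\begin{prop}[Weighted Subject Expansion]\label{prop:se}
Let $t\to t'$ be any $\db$-, $\sv$- or $\ls$-step, where $\Sigma_0$ covers $\fv(t)$, and let $\Phi'$ be a final derivation of $t'$. Then $t$ has a derivation $\Phi$ with the same environment and type, such that:
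\begin{enumerate}
\item For a $\db$-step whose contractum is typed $k$ times, $m(\Phi)=m(\Phi')+k$ and the consumed abstraction has weight $k$. For the other steps, $m(\Phi)=m(\Phi')$.
\item The weight of every other abstraction is the sum of the weights of its descendants.
\item If the step is an $\sv$-step and $\Phi'$ is arrow-free, so is $\Phi$.
\item If the step belongs to \SU{g,d} and $\Phi'$ is tight, so is $\Phi$.
\end{enumerate}
\end{prop}
\begin{proof}
We transform each subderivation for the contractum. For $\db$, reverse the construction of Proposition~\ref{prop:sr}. This is possible because $\LL$ binds no free variable of the argument.

For $\sv$ and $\ls$, replace every subderivation that types a substituted copy of $v$ by an axiom for $x$ with the same type. No free variable of $v$ is bound between such a copy and the root of the contractum. So the removed subderivations can be restricted to a common frame and merged by Lemma~\ref{lem:split}. For $\ls$, we include in the merge the derivation of the copy of $v$ that remains in the ES. The merge, which may be empty, gives $v$ exactly the new type of $x$. Rule \rn{es} then types the redex with the original environment and type.

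These constructions only move the premises of the existing \rn{abs} rules, and only form sums of existing types when the step is a substitution. This gives (1)--(3). For (4), the $\db$ case adds no persistent premise. In an $\lsv$-step the substituted copy of $v$ is applied. If $v$ is an abstraction, then by~\eqref{eq:applied} this copy contributes no persistent premise to the merged rule.
\end{proof}

\begin{thm}[Exact Characterisation of SUCBV-Termination]\label{thm:main}
For all $g,d\in\{0,1\}$ and every term $t$, the following are equivalent:
\begin{enumerate}
\item $t$ has a final derivation in $\U_g$;
\item every \SU{g,d}-evaluation of $t$ is finite;
\item some \SU{g,d}-evaluation of $t$ is finite;
\item $t$ has a tight derivation in $\U_g$.
\end{enumerate}
If $\Phi$ is a tight derivation of $t$, then every evaluation of $t$ has exactly $m(\Phi)$ $\db$-steps and $e(\Phi)$ $\lsv$-steps, and its result $u$ satisfies $\|u\|=p(\Phi)$. If $\Phi$ is only final, then $m(\Phi)$ and $e(\Phi)$ are upper bounds.
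\end{thm}
\begin{proof}
By Lemma~\ref{lem:active}, we have $k\ge1$ in Proposition~\ref{prop:sr}. This gives $(1)\Rightarrow(2)$ and the upper bounds. The implications $(2)\Rightarrow(3)$ and $(4)\Rightarrow(1)$ are trivial. For $(3)\Rightarrow(4)$, the result has a tight derivation by Proposition~\ref{prop:nf} and Lemma~\ref{lem:typenf}(1), and Proposition~\ref{prop:se}(4) carries it back to $t$.

If $\Phi$ is tight, then $k=1$ at every step, and we reach a tight derivation $\Psi$ of $u$. It is arrow-free by Lemma~\ref{lem:typenf}(2), so $m(\Psi)=e(\Psi)=0$. By Lemma~\ref{lem:active}, an abstraction of mode $0$ has no premise, and one of mode $1$ has exactly one. With Proposition~\ref{prop:nf}, this shows that $\Psi$ types exactly the active occurrences, once each. Hence $p(\Phi)=p(\Psi)=\|u\|$.
\end{proof}

For $g=d=0$ we recover the exact characterisation of~\cite[Section~7]{BKM26}, up to the presentation of the types.

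\begin{exa}\label{ex:implosion}
This family is adapted from~\cite{ACS21}. Let $t_0=z$ and $t_{n+1}=(\lambda x.z\,x\,x)(\lambda y.t_n)$. For $d=1$, the term $t_n$ evaluates to $u_n$, where $u_0=z$ and $u_{n+1}=(z\,x\,x)\es x{\lambda y.u_n}$. Its tight counters are $(n,0,3n)$. A strategy that substitutes $\lambda y.t_n$ before entering it takes $2^n-1$ $\db$-steps, and the VSC-normal form has size at least $2^n$.
\end{exa}

\section{Equivalence with the Strong Calculi}\label{sec:equiv}

\subsection{The Value Substitution Calculus}

\begin{lem}[Shared Normal Forms]\label{lem:shared}
Let $g=1$. Then $u\in\NF^1_{\Sigma_0}$ if and only if $u$ reduces by $\sv$-steps to a VSC-normal form.
\end{lem}
\begin{proof}
($\Leftarrow$) Let $r$ be VSC-normal. We claim that $r\in\NF^b_\Sigma$ for both $b$ and every frame $\Sigma$ that covers $\fv(r)$ and assigns only $\st$, and that $r$ has sort $\st$ unless it has the form $(\lambda x.t)\LL$. This follows by induction on $r$: neither the left side of an application nor the content of an ES can have that form, so both have sort $\st$.

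By Lemma~\ref{lem:typenf}, $r$ has an arrow-free final derivation for $d=1$. If $u\to_{\sv}^*r$, so has $u$, by Proposition~\ref{prop:se}(3). Its counters $m$ and $e$ are zero, so $u$ is \SU{1,1}-irreducible by Theorem~\ref{thm:main}. Proposition~\ref{prop:nf} concludes.

($\Rightarrow$) By Lemma~\ref{lem:typenf}, $u$ has an arrow-free derivation with a type $\sigma^1$. We show that $\sv$-steps preserve this. Consider a subderivation for $t\es xv$, with right premise $\Delta\vdash v:\tau^c$. Replace each axiom $x:\tau^1$ by a copy of this premise, and each axiom $x:\tau^0$ by the empty merge. If $c=0$, then $\Delta$ is neutral. If $c=1$, then at least one copy is used, and $\Delta+\Delta=\Delta$. So $t\{x:=v\}$ is typed with the same environment and type.

Every term has an $\sv$-normal form, by structural induction, because $t\{x:=v\}\LL$ is $\sv$-normal when $t$ and $v\LL$ are. It remains to show that an $\sv$-normal term is VSC-normal if it has an arrow-free derivation with a type other than $\sa^0$. We use induction on the term. An abstraction has a persistent premise. An application is typed by \rn{appP}, so its left side has a type of sort $\st$ and it is not a $\db$-redex; its argument has flag $1$ because $g=1$. The body of an ES has the type of the whole. Its content has the form $(r\,r')\LL$, so it has a type of sort $\st$. In each case the induction hypothesis applies to all children.
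\end{proof}

\begin{thm}[\SU{1,1} is Normalising]\label{thm:vsc}
A term $t$ has a VSC-normal form if and only if it terminates in \SU{1,1}. The result of any evaluation then reduces to that normal form by $\sv$-steps.
\end{thm}
\begin{proof}
A VSC-normal form has a final derivation, by Lemmas~\ref{lem:shared} and~\ref{lem:typenf}. By Proposition~\ref{prop:se}, so has every term that reduces to it, and Theorem~\ref{thm:main} gives termination. Conversely, let $t$ evaluate to $u$. By Lemma~\ref{lem:shared}, $u\to_{\sv}^*r$ with $r$ VSC-normal. Since $t$ and $r$ are VSC-convertible, confluence shows that $t$ reduces to $r$.
\end{proof}

In particular, VSC-normalisation and \SU{1,1}-termination induce the same observational equivalence, with respect to arbitrary contexts.

\subsection{Gr\'egoire--Leroy Normalisation}

\begin{thm}[\SU{0,1} Computes $\nf$]\label{thm:gl}
Let $t$ be pure. Then $\nf(t)$ is defined if and only if $t$ terminates in \SU{0,1}. The result $u$ of any evaluation then satisfies $\unf u=\nf(t)$.
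\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}, we may replace termination by the existence of a final derivation.

\emph{Typability implies that $\nf(t)$ is defined.} We use a reducibility argument. For a fireball $f$, define $f\Vdash T$ by induction on $T$. It requires that $\nf(f)$ be defined if $T$ has flag $1$, and in addition:
\begin{itemize}
\item for $T=\st^b$, that $f$ be inert;
\item for $T=M^b$, that $f$ be an abstraction, and that for every arrow $T'\to S$ in $M$ and every $f'\Vdash T'$ there be some $f''\Vdash S$ with $f f'\Downarrow f''$.
\end{itemize}
Note that $f\Vdash T+T'$ implies $f\Vdash T$ and $f\Vdash T'$. Let $\Gamma\vdash r:T$ with $r$ pure, and let $\theta$ be a substitution with $\theta(x)\Vdash\Gamma(x)$ for all $x$ in the domain of $\Gamma$. We claim that $r\theta\Downarrow f$ for some $f\Vdash T$, by induction on the derivation.

Rules \rn{var} and \rn{appC} follow from the definition. For \rn{appP}, the premises give an inert $i$ and a fireball $f$. Then $i\,f$ is inert, and if the flag is $1$ then $\nf(i\,f)=\nf(i)\,\nf(f)$ is defined. For \rn{abs}, with subject $\lambda x.r'$, each arrow is validated by its premise, with $\theta$ extended by $x\mapsto f'$. If there is a persistent premise, extend $\theta$ by $x\mapsto x$, which is allowed since $x\Vdash\st^c$. Then $\nf(r'\theta)$ is defined, and hence so is $\nf(\lambda x.r'\theta)$. This proves the claim. Apply it to a final derivation of $t$, with $\theta$ the identity.

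\emph{If $\nf(t)$ is defined, then $t$ is typable.} We use induction on the definition of $\nf(t)$, for all $\Sigma_0$ at once. Let $t\Downarrow f$. The induction hypothesis gives a final derivation of $f$, by one persistent premise if $f$ is an abstraction, and by \rn{var} and \rn{appP} if $f$ is inert. It remains to expand along each step $(\lambda x.r)f'\to r\{x:=f'\}$. If $f'$ is an abstraction, this is a $\db$-step followed by an $\sv$-step, and Proposition~\ref{prop:se} applies.

Let $f'$ be inert. The step is under no binder, so the free variables of $f'$ belong to $\Sigma_0$. By Lemma~\ref{lem:sorts}, the subderivations for the substituted copies of $f'$ have types $\st^{c_j}$. Replace them by axioms for $x$, which then has type $\st^c$ with $c=\bigvee_jc_j$. If $c=1$, one of the removed subderivations gives $f':\st^1$. If $c=0$, we use that for $g=0$ every fireball belongs to $\NF^0_{\Sigma_0}$, so that Lemma~\ref{lem:typenf} gives $f':\st^0$. Rules \rn{abs} and \rn{appC} now give the redex the type of its contractum. The environment changes only in flags of variables of $\Sigma_0$, so we still have a final derivation.

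\emph{The result.} We claim that if $r\in\NF^1_\Sigma$, then $\unf r\in\NF^1_\Sigma$, with the same sort, and $\fv(\unf r)\subseteq\lv_1(r)$. The only case of the induction that is not immediate is $r=r_1\es x{r_2}$. If $x\notin\lv_1(r_1)$, then $x$ is not free in $\unf{r_1}$, so $\unf r=\unf{r_1}$. Otherwise $r_2\in\NF^1_\Sigma$, and we substitute for $x$ the pure term $\unf{r_2}\in\NF^1_\Sigma$, which has the sort of $x$. This preserves sorts and membership in $\NF^1$, by induction on $\unf{r_1}$.

Pure terms in $\NF^1_\Sigma$ are $\beta$-normal. So $\unf u$ and $\nf(t)$ are both $\beta$-normal and $\beta$-convertible to $t$. They are equal by the Church--Rosser theorem.
\end{proof}

\section{The Cost of Strong Useful Evaluation}\label{sec:cost}

In this section $g$ and $d$ are again arbitrary.

\subsection{Bounds on the Overhead}

Consider any sequence of $\db$-, $\sv$- and $\ls$-steps. An abstraction becomes \textbf{touched} when a $\db$-step takes place in its body, and its descendants remain touched. The sequence is \textbf{copy-first} if no step gives a touched abstraction more than one descendant. Such a sequence may still reduce under any abstraction, erase values, and perform useless substitutions.

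\begin{thm}[Bounds]\label{thm:bounds}
Let $\Phi$ be a tight derivation of $t$, with $m=m(\Phi)$ and $e=e(\Phi)$.
\begin{enumerate}
\item $\Phi$ has at most $(m+1)|t|$ rules.
\item Every evaluation of $t$ is copy-first, and each abstraction that it copies is a subterm of $t$, up to the names of variables.
\item At most $m$ of its steps copy an abstraction, and all its terms have size at most $(m+1)|t|$.
\item $e\le m(m+1)|t|$, and $e\le m(m-1)/2$ if $t$ is pure.
\end{enumerate}
\end{thm}
\begin{proof}
Follow $\Phi$ along an evaluation, using Proposition~\ref{prop:sr}.

(1) A $\db$-step removes one arrow premise, an $\lsv$-step preserves their number, and none is left at the end. So $\Phi$ has $m$ arrow premises. By tightness, the weight of an abstraction is at most the number of times it is typed plus the number of its arrow premises. Going down from the root, every occurrence is therefore typed at most $m+1$ times.

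(2) Call an abstraction \emph{sealed} if neither it nor any abstraction around it has an arrow premise. The abstractions around the focus of a step have mode $1$, so they are sealed by Lemma~\ref{lem:active}. The abstraction that the step consumes or copies has an arrow premise, so it and all abstractions inside it are unsealed. Hence a sealed abstraction has exactly one descendant, which is sealed by the construction of Proposition~\ref{prop:sr}. Touched abstractions are thus sealed, and never duplicated. An unsealed abstraction descends only from unsealed ones, which never contained a focus. So it is an unaltered subterm of $t$.

(3) The $m$ rules \rn{appC} of $\Phi$ persist until $\db$-steps remove them, one at a time. The focus of an $\lsv$-step is the head of an application typed by exactly one of them, and we charge the step to that rule. This application lies only under sealed abstractions, so it is never duplicated afterwards. Once its head is an abstraction, it is not charged again. So at most $m$ steps copy an abstraction. Each of them adds fewer than $|t|$ nodes, and no other step increases the size.

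(4) Suppose that a rule is charged $l$ times, with successive heads $y_1,\dots,y_l$, bound by ESs $E_1,\dots,E_l$. These ESs lie only under sealed abstractions, so they are not duplicated, and no step removes an ES. For $j<l$, the $j$-th charged step leaves $E_j$ equal to $\es{y_j}{y_{j+1}}$. Its content is not applied, so it never changes again. Hence, when the application is contracted, each $E_j$ lies in the scope of $E_{j+1}$. The $E_j$ are therefore distinct, and $l$ is at most the number of ESs in the term at that moment. By (3), this is at most $(m+1)|t|$. If $t$ is pure, then by (2) only pure terms are copied, so there are exactly $n-1$ ESs just before the $n$-th $\db$-step. Summing over the $m$ rules gives both bounds.
\end{proof}

Sorts, live variables and modes are computable in polynomial time, so evaluation takes time polynomial in $m$ and $|t|$. The quadratic order in (4) is attained, because of chains of renamings~\cite{AS17}. The term
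\[
(\lambda x_1.(\lambda x_2.\cdots(\lambda x_n.z\,(x_nz)\cdots(x_nz))\,x_{n-1}\cdots)\,x_1)\,\id ,
\]
with $n$ arguments $x_nz$, has $m=2n$ and $e=n^2$.

\subsection{Optimality}

\begin{thm}[Optimality]\label{thm:optimal}
If a copy-first sequence with $n$ $\db$-steps leads from $t$ to a term of $\NF^d_{\Sigma_0}$, then $t$ terminates in \SU{g,d} with at most $n$ $\db$-steps. Hence the counter $m$ of a tight derivation of $t$ is the least number of $\db$-steps of any such sequence.
\end{thm}
\begin{proof}
Let the sequence be $t=t_0\to\dots\to t_l$. Going backwards, we build final derivations $\Phi_i$ of $t_i$ such that every touched abstraction of $t_i$ has weight at most $1$, and $m(\Phi_i)$ is at most the number of $\db$-steps after $t_i$.

For $\Phi_l$ take a tight arrow-free derivation, given by Lemma~\ref{lem:typenf}. It types each occurrence at most once, and $m(\Phi_l)=0$. Obtain $\Phi_i$ from $\Phi_{i+1}$ by Proposition~\ref{prop:se}. If the step is a $\db$-step, then the nearest abstraction around its contractum, if there is one, is touched in $t_{i+1}$. So the contractum is typed $k\le1$ times. Thus $m$ grows by at most $1$, and the consumed abstraction has weight at most $1$. Other steps leave $m$ unchanged. In all cases, a touched abstraction of $t_i$ that is not consumed has at most one descendant, which is touched, so its weight is at most $1$.

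Hence $m(\Phi_0)\le n$, and Theorem~\ref{thm:main} gives the first claim. The minimum is attained by Theorem~\ref{thm:bounds}(2).
\end{proof}

For $g=d=1$, Lemma~\ref{lem:shared} shows that the competing sequences may stop at any shared representation of the VSC-normal form. The copy-first hypothesis cannot be dropped: in Example~\ref{ex:working}, reducing inside $F$ before copying it takes three $\db$-steps instead of four.

\subsection{Eliminating Renaming Chains}

The machines of~\cite{AG19} avoid the quadratic overhead by carrying out renamings at once. We adapt this optimisation. The \textbf{fast strategy} keeps the $\db$-steps, keeps the $\lsv$-steps that substitute an abstraction, and adds the step
\[
t\es x{y\LL}\to_{\ren}t\{x:=y\}\LL
\]
at active occurrences where $y\LL$ has sort $\sa$.

To count its steps, we \textbf{decorate} each judgement with a bit, which records whether its subject returns a variable. The bit is $1$ for \rn{var}, and $0$ for \rn{abs} and \rn{appP}. Rule \rn{es} inherits the bit of its left premise. Arrows take the form $T\to_hS$, where $h$ is the bit of the corresponding arrow premise, and \rn{appC} gives its conclusion the bit of its arrow. A decorated derivation is tight if erasing the bits makes it tight. It has two more counters:
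\begin{itemize}
\item $\mathit{cp}(\Phi)$ counts the \rn{appC} rules whose left premise has bit $1$;
\item $\mathit{rn}(\Phi)$ counts the \rn{appC} and \rn{es} rules whose right premise has bit $1$ and a type of sort $\sa$.
\end{itemize}

\begin{thm}[Exact Characterisation of the Fast Strategy]\label{thm:fast}
A term $t$ terminates in the fast strategy if and only if it terminates in \SU{g,d}, if and only if it has a tight decorated derivation $\Phi$. Every fast evaluation then ends in $\NF^d_{\Sigma_0}$, after exactly $m(\Phi)$ $\db$-steps, $\mathit{cp}(\Phi)$ $\lsv$-steps and $\mathit{rn}(\Phi)$ $\ren$-steps. If $t$ is pure, it has at most $3\,m(\Phi)$ steps in all.
\end{thm}
\begin{proof}
Consider the effect of a fast step on a tight decorated derivation. By Lemma~\ref{lem:active}, active occurrences are typed once.
\begin{itemize}
\item For $\db$, use the construction of Proposition~\ref{prop:sr}. Both the redex and the contractum have the bit of the body of the abstraction. An \rn{appC} rule with left bit $0$ is replaced by an \rn{es} rule with the same right premise. So $m$ decreases by $1$, and $\mathit{cp}$ and $\mathit{rn}$ are unchanged.
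\item For $\lsv$, use that construction again. The bit of the head changes from $1$ to $0$. The change passes through \rn{es} rules to the left premise of one \rn{appC} rule, and stops there. So $\mathit{cp}$ decreases by $1$, and $m$ and $\mathit{rn}$ are unchanged.
\item For $\ren$, delete the \rn{es} rule and the axiom for $y$, and rename $x$ to $y$. By Lemma~\ref{lem:relevance} the environment is unchanged, and so are the type and the bit. So $\mathit{rn}$ decreases by $1$, and $m$ and $\mathit{cp}$ are unchanged.
\end{itemize}
These transformations preserve tightness. The expansions of Proposition~\ref{prop:se} reverse them, with the opposite changes of bits. They preserve tightness too, since expanding a $\ren$-step alters the premises of no \rn{abs} rule, apart from the renaming.

Suppose that $t$ terminates in \SU{g,d}. Apply the transformations, without bits, to a tight derivation of $t$. The triple formed by $m$, $e$ and the size of the term decreases lexicographically, so every fast evaluation is finite.

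Suppose next that a fast evaluation ends in $u$. If an $\lsv$-step could substitute a variable in $u$, its ES would give a $\ren$-step. So $u$ is \SU{g,d}-irreducible, and belongs to $\NF^d_{\Sigma_0}$. As in Theorem~\ref{thm:main}, it has a tight derivation, and every such derivation is arrow-free and types only active occurrences. There is then a unique decoration, in which the subjects with bit $1$ are those of the form $y\LL$. It has $m=\mathit{cp}=0$. It also has $\mathit{rn}=0$, by Lemma~\ref{lem:sorts} and the absence of $\ren$-steps. Expansion gives a tight decorated derivation of $t$, and erasing its bits shows that $t$ terminates in \SU{g,d}.

This proves the equivalences. The exact counts follow from the three items, since all three counters end at zero. If $t$ is pure, then $\Phi$ has no \rn{es} rule, so $\mathit{cp}(\Phi)$ and $\mathit{rn}(\Phi)$ are both at most $m(\Phi)$.
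\end{proof}

The result of a fast evaluation lies in $\NF^d_{\Sigma_0}$ and is VSC-convertible to $t$. So Theorems~\ref{thm:vsc} and~\ref{thm:gl} hold for the fast strategy, with the same proofs.

\section{Conclusions}

One idempotent flag extends the exact interpretation of useful CBV to both notions of strong CBV. The derivations have a number of rules that is bilinear in the size of the term and in the number of shared $\beta$-steps, and that number of $\beta$-steps is optimal among copy-first reductions. One more bit on judgements and arrows accounts for the elimination of renaming chains.

Some limits remain. Theorem~\ref{thm:fast} bounds rewriting steps; for bilinear running time one still needs a machine such as that of~\cite{ACS21}. We show that all evaluations of a term have the same counters and represent the same normal form, but we do not prove that their shared results are syntactically equal. Finally, a useless substitution may duplicate a persistent premise and change the environment, so $\U_g$ interprets terms \emph{with their sharing}, and we do not claim that it yields a model of VSC-conversion. It would be interesting to know whether the same flag gives exact measures for strong call-by-need.

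\end{document}
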